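# Flag-transitive planes and cyclotomic difference sets: an exact criterion and a finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia proved that a non-Desarguesian flag-transitive projective plane yields solutions of two polynomial systems in characteristic 3, and conjectured that these systems are never solvable. We strengthen this theorem to a necessary and sufficient criterion, with new restrictions and new cubic equations. The strengthening is strict: Xia's systems are solvable for infinitely many orders, including one that satisfies the whole conclusion of Xia's theorem although no such plane exists. We then prove that, for every even $m\notin\{2,4,8\}$, the $m$th powers form a difference set in only finitely many finite fields $\mathbb F_q$ with $q\equiv1\pmod m$.

## 1. Introduction

For a prime power $q\equiv1\pmod m$, let $H_{q,m}$ be the group of nonzero $m$th powers in $\mathbb F_q$. Call a finite projective plane *exotic* if it is flag-transitive and not Desarguesian. Call $n$ *admissible* if $n>8$, $n\equiv8\pmod{24}$, and $v=n^2+n+1$ is prime.

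### Known results

Exotic planes are conjectured not to exist, and the conjecture is open [BFL]. Kantor's theorem [K] and the theory of multipliers give the following statement; see [X2, Proposition 1.2, Theorem 1.3, Lemma 4.1].

**(K)** *If an exotic plane of order $n$ exists, then $n$ is admissible, $H_{v,n}$ is a $(v,n+1,1)$-difference set, and $2\in H_{v,n}$.*

Thas and Zagier [TZ] gave equivalent conditions in terms of Fermat surfaces and complex Gauss periods, and excluded $v<4\cdot10^{22}$. See [MWX, §2.1] for a survey.

Xia's main theorem [X2, Theorem 1.3] says that an exotic plane of order $n$ gives solutions in $\overline{\mathbb F}_3$ of the following two systems, for some even $\sigma\mid n$. Subscripts and sums run over $\mathbb Z/n$, and we put $x_0=-1$.

$$
(A_n)\quad
\begin{cases}
u^n=1,\quad x_{3s}=u^sx_s^3,\quad x_sx_{-s}=(-1)^s,\quad x_sx_{s+n/2}=x_{2s}x_{n/2},\\
\sum_t(-1)^tx_tx_{2s-t}=0\quad(2s\ne0);
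\end{cases}
$$

$$
(B_{n,\sigma})\quad
\begin{cases}
y_{s+\sigma}=y_s^3,\quad y_sy_{s+n/2}=-1,\quad \sum_ty_ty_{s+t}=0\ \ (s\ne n/2),\\
\sum_t(-1)^ty_ty_{2s-t}=(y_s+y_{s+n/2})\sum_t(-1)^ty_t.
\end{cases}
$$

Conjectures 5.1–5.4 of [X2] assert that these systems, and certain subsystems, have no solutions when $n>8$ and $n\equiv8\pmod{24}$.

Xia deduces this theorem from a study of a more general conjecture: that $H_{q,m}$ is a nontrivial difference set only for $m=2,4,8$. Odd $m$ is settled [L], [X1, Theorem 4.1]. For even $m\notin\{2,4,8\}$, nonexistence is known in these cases:

- $m\le22$, in all finite fields [X1], extending earlier work of Lehmer, Whiteman, Muskat, Baumert–Fredricksen and Evans on prime fields;
- $m=24$ [EV] and $m=26,32$ [X2, Theorem 3.7], in prime fields.

See [S] for a recent account. To my knowledge, even finiteness of the set of possible $q$ was not known for any other even $m>8$.

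### New results

Let $n$ be admissible and $H=H_{v,n}$. Let $d$ be the order of $3H$ in the cyclic group $\mathbb F_v^*/H$, and put $\sigma=n/d$. Choose a generator $gH$ with $g^\sigma H=3H$ and a primitive $v$th root of unity $\xi\in\overline{\mathbb F}_3$. Define

$$y_s=-\sum_{h\in H}\xi^{g^sh},\qquad T_j=\sum_{t\in\mathbb Z/n}y_t^2y_{t+j}.$$

**Theorem 1.** *Let $n$ be admissible.*

**(a)** *We have $\sigma\equiv2\pmod4$. In particular, $4\mid d$.*

**(b)** *An exotic plane of order $n$ exists if and only if*
$$y_s^{\,3^{d/2}+1}=-1\qquad(0\le s<\sigma).$$

**(c)** *If it exists, then $d\ge8$, and the $y_s$ satisfy $(B_{n,\sigma})$ together with*
$$T_0=1,\qquad T_{n/2}=-1,\qquad T_j^2=T_j\quad(j\ne n/2).$$
*Moreover, exactly $n/2$ of the $T_j$ equal $1$.*

Part (b) is a characteristic 3 counterpart of the period criterion in [TZ]. The next theorem shows that Theorem 1 is strictly stronger than Xia's theorem.

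**Theorem 2.** *Let $\ell\equiv31\pmod{72}$ be a prime modulo which $6$ is a cube and $3$ is not. Then $(A_{8\ell})$ and $(B_{8\ell,2\ell})$ are solvable. There are infinitely many such primes, so Conjectures 5.1–5.4 of [X2] are false.*

*The order $n=39992$ is admissible and both systems are solvable for it, but there is no exotic plane of this order.*

The solutions we construct have $n/\sigma=4$, which Theorem 1(c) forbids.

Our most substantial result concerns all exponents $m$.

**Theorem 3.** *Let $m\notin\{2,4,8\}$ be a positive even integer. There are only finitely many prime powers $q\equiv1\pmod m$ for which $H_{q,m}$ or $H_{q,m}\cup\{0\}$ is a difference set in $\mathbb F_q$.*

The three excluded exponents are those of the classical families of Paley, Chowla and Lehmer. The proof uses no machine computation.

I do not prove that exotic planes do not exist. Theorem 3 gives no explicit bound on $q$, so it does not decide the case $q=m^2+m+1$.

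## 2. Proof of Theorem 1

Since $|H|=n+1$ is odd, $-H=g^{n/2}H$. Since $n^3=1$ in $\mathbb F_v$ and $3\mid n+1$, we have $n\in H$.

**(a)** We have $v\equiv1\pmod4$, $v\equiv3\pmod{n-1}$ and $n-1\equiv7\pmod{12}$. Reciprocity for Jacobi symbols gives
$$\left(\frac{n-1}{v}\right)=\left(\frac{3}{n-1}\right)=-1.$$
Thus $(n-1)H=g^iH$ with $i$ odd. The identity $(n-1)^2=-3n$ in $\mathbb F_v$ gives $2i\equiv n/2+\sigma\pmod n$. As $8\mid n$, this proves (a).

**(b)** By (K), an exotic plane makes $H$ a planar difference set. Conversely, suppose $H$ is a planar difference set. Its translates are the lines of a plane on which the maps $x\mapsto hx+c$ act flag-transitively. If this plane were Desarguesian, then $n=2^f$, and the translations would form a Singer group, whose normalizer has order $3fv$. This gives $2^f+1\le3f$, which is false for $n>8$.

It remains to show that the equations in (b) hold exactly when $H$ is a planar difference set. Let $\lambda(c)$ count the pairs in $H\times H$ with difference $c$. By construction $y_s^3=y_{s+\sigma}$, so
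$$y_s^{\,3^{d/2}+1}=y_sy_{s+n/2}=\sum_{c\in\mathbb F_v}\lambda(c)\xi^{g^sc}.$$
For a planar difference set, the right side equals $n$, which is $-1$ in $\mathbb F_3$.

Conversely, suppose it equals $-1$ for $0\le s<\sigma$. Cubing shows that it does so for all $s$. Since $\lambda$ is $H$-invariant, the polynomial
$$1+\sum_{c=0}^{v-1}\lambda(c)X^c\in\mathbb F_3[X]$$
vanishes at every primitive $v$th root of unity. Its $v$ coefficients are therefore equal. So for $c\ne0$,
$$\lambda(c)\equiv1+\lambda(0)=n+2\equiv1\pmod3.$$
In particular $\lambda(c)\ge1$. But $\sum_{c\ne0}\lambda(c)=n(n+1)=v-1$, so $\lambda(c)=1$ for all $c\ne0$.

**(c)** The $y_s$ are the reduced periods shown to satisfy $(B_{n,\sigma})$ in [X2, Theorem 3.4 and §4]. Since $H$ is a planar difference set, a sum $h+h'$ determines the unordered pair $\{h,h'\}\subseteq H$.

If $d=4$, then $-9\in H$. Also $8\in H$ by (K). The equality $8+(-9)=n+n^2$ in $\mathbb F_v$ then forces $8\in\{n,n^2\}$, contrary to $8<n<n^2<v$. By (a), it follows that $d\ge8$.

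Let $N_j$ count the ordered pairs in $H\times H$ with sum $-g^j$. In characteristic 3,
$$-T_j=\sum_{a\in\mathbb F_v^*}\ \sum_{h,h'\in H}\xi^{a(h+h'+g^j)}=vN_j-(n+1)^2=N_j.$$
We have $N_j\le2$. Also $N_j=1$ exactly when $-g^j\in2H=H$, that is, when $j=n/2$. Finally, $N_0=2$ because $n+n^2=-1$, and $\sum_jN_j=n+1$ because $-1\notin H$. These facts give all the assertions about $T_j$. ∎

## 3. Proof of Theorem 2

**Lemma 4.** *Let $\ell$ be as in Theorem 2. There are a primitive $\ell$th root of unity $\zeta\in\overline{\mathbb F}_3$ and a function $Z:\mathbb F_\ell\to\{\pm1\}\subset\mathbb F_3$ whose transform $z_a=\sum_tZ_t\zeta^{at}$ satisfies*
$$z_0=1,\qquad z_{-a}=z_a^{-1},\qquad z_{2a}=z_a^2,\qquad z_{3a}=z_a^3.$$

*Proof.* Modulo $\ell$, the number $2$ is a square and $-1,3$ are nonsquares. So $3$ generates $\mathbb F_\ell^*$ modulo sixth powers, and $-6$ is a sixth power. Hence there is a surjective homomorphism $\pi:\mathbb F_\ell^*\to\mathbb F_7^*$ with $\pi(c)=c$ for $c=-1,2,3$. Put $\pi(0)=0$.

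Using complex roots of unity, define
$$z_a=\zeta_7^{\pi(a)},\qquad Z_t=\ell^{-1}\sum_az_a\zeta_\ell^{-at}.$$
The $z_a$ satisfy the required identities. For $t\ne0$ the value $Z_t$ depends only on $\pi(t)$, say $Z_t=W_{\pi(t)}$.

For a character $\psi$ of $\mathbb F_7^*$, put $A(\psi)=\sum_{i\in\mathbb F_7^*}\psi(i)W_i$. Writing $G_7,G_\ell$ for Gauss sums, we obtain for $\psi\ne1$
$$A(\psi)=\frac{\psi(-1)G_7(\bar\psi)G_\ell(\psi\circ\pi)}{\ell}=\frac7\ell\cdot\frac{G_\ell(\psi\circ\pi)}{G_7(\psi)}.$$

Let $\phi$ be the quadratic character. The Davenport–Hasse formula [BEW] states that $\psi(4)G(\psi)G(\psi\phi)=G(\psi^2)G(\phi)$ when $\psi^2\neq1$. Apply it in both fields. Since $\pi(4)=4$, we get
$$A(\psi)A(\psi\phi)=A(\psi^2)A(\phi).$$
This also holds trivially when $\psi^2=1$. Fourier inversion gives
$$\sum_i\phi(i)W_iW_{c^2/i}=(W_c+W_{-c})\sum_i\phi(i)W_i\qquad(c\in\mathbb F_7^*).\tag{1}$$

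Now reduce modulo a prime above 3, keeping the notation. The relation $z_{3a}=z_a^3$ gives $Z_t\in\mathbb F_3$. We must show that $Z$ never vanishes.

We have $\ell\equiv1$ and $|\ker\pi|=(\ell-1)/6\equiv-1\pmod3$. Hence $Z_0=1-|\ker\pi|=-1$. Also
$$\sum_tZ_t^2=\ell^{-1}\sum_az_az_{-a}=1,\qquad \sum_tZ_tZ_{-t}=\ell^{-1}\sum_az_{2a}=Z_0=-1.$$
It follows that $\sum_iW_i^2=0$ and $\sum_iW_iW_{-i}=2$. So the support of $W$ has size 3 or 6 and contains a pair $\pm c$.

Suppose the support is $\{c,-c,b\}$. Then $W_c=W_{-c}$. Since $\phi(-1)=-1$, the right side of (1) is $2W_c\phi(b)W_b\ne0$. On the left, the terms $i=\pm c$ cancel, and the term $i=b$ vanishes because $c^2/b\notin\{c,-c,b\}$. This is a contradiction, so the support has size 6. ∎

**The solutions.** Fourier inversion and Lemma 4 give
$$\sum_tZ_t=1,\qquad \sum_tZ_tZ_{2s-t}=Z_s,\tag{2}$$
and, for $s\ne0$,
$$\sum_tZ_tZ_{s+t}=0,\qquad \sum_az_az_{s-a}=\ell\sum_tZ_t^2\zeta^{st}=0.\tag{3}$$

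The group $H_{73,8}=\langle2\rangle$ is a planar difference set [L], and $3$ has order 4 modulo it. Thus [X2, Theorem 3.4] provides solutions $(u,x_t)$ of $(A_8)$ and $(y_t)$ of $(B_{8,2})$.

Let $n=8\ell$. On $\mathbb Z/n\cong\mathbb Z/8\times\mathbb Z/\ell$, define
$$X_t=x_tz_t,\qquad Y_t=y_{-t}Z_t.$$
Here $n/2$ corresponds to $(4,0)$, and $2\ell$ corresponds to $(-2,0)$.

The equations of $(A_n)$ and $(B_{n,2\ell})$ that contain no sum now hold factor by factor, by Lemma 4 and $Z_t^2=1$. Every sum splits as a sum over $\mathbb Z/8$ times a sum over $\mathbb Z/\ell$.

- In $\sum_t(-1)^tX_tX_{2s-t}$, the first factor vanishes unless $8\mid2s$. By (3), the second vanishes unless $\ell\mid s$.
- In $\sum_tY_tY_{s+t}$, the first factor vanishes unless $s\equiv4\pmod8$. By (3), the second vanishes unless $\ell\mid s$.
- The last equation of $(B_{n,2\ell})$ follows from that of $(B_{8,2})$ and (2).

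So both systems are solvable. The field $\mathbb Q(\zeta_{72},\sqrt[3]3,\sqrt[3]6)$ has degree 9 over $\mathbb Q(\zeta_{72})$. Chebotarev's theorem therefore gives infinitely many suitable $\ell$.

**The example.** The prime $\ell=4999\equiv31\pmod{72}$ qualifies, since $(-981)^3\equiv6$ and $3^{1666}\equiv2661\pmod{4999}$. Here $n=39992$ and $v=1599400057$. Repeated squaring gives
$$b:=-2^{2(n+1)}\equiv521152185,\qquad b^{4999}\equiv1\pmod v.$$

Thus $4999\mid\varphi(v)$, and some prime $r\mid v$ is $1$ modulo $4999$. Every prime divisor of $n^2+n+1$ other than 3 is $1$ modulo $6$. Hence $r\equiv v/r\equiv1\pmod{29994}$. As $29995$ is not prime, $r\ge59989$. Then $v/r<29995$, which forces $v=r$. So $n$ is admissible.

Finally, $b\not\equiv-1$ shows that $2\notin H_{v,n}$. By (K), there is no exotic plane of order $n$. ∎

## 4. Proof of Theorem 3: reduction to a triangular system

Write $m=2M$, so $M\ge3$ and $M\ne4$. Fix a valuation $\nu$ of $\overline{\mathbb Q}$ with $\nu(2)=1$. Let $\mathcal O$ be its valuation ring and $\mathfrak m$ its maximal ideal. We shall show that infinitely many difference sets would contradict the following proposition, which is proved in Section 5.

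**Proposition 5.** *Let $M\ge3$, $M\ne4$, and $w^M=1$. There are no units $e_1=1,e_2,\dots,e_{2M-1}$ of $\mathcal O$ such that, for all $1\le s<M$,*
$$e_{2s}+\sum_{j=1}^{2s-1}(-1)^je_je_{2s-j}=0,\tag{T1}$$
$$e_{M+s}e_{M-s}=(-1)^se_M^2,\tag{T2}$$
$$w^se_se_{M+s}=e_{2s}e_M.\tag{T3}$$

We start from the system of [X1, Theorem 4.2 and its proof]. Suppose that $H_{q,m}$ or $H_{q,m}\cup\{0\}$ is a difference set, and put $\gamma=-1$ or $\gamma=m-1$ respectively. For a character $\chi$ of order $m$, set
$$x_0=\gamma/\sqrt q,\qquad x_t=G(\chi^t)/\sqrt q\quad(0\ne t\in\mathbb Z/m),\qquad w=\chi(4).$$
Then $w^M=1$, and
$$x_sx_{-s}=(-1)^s\quad(s\ne0),\tag{R}$$
$$w^sx_sx_{s+M}=x_{2s}x_M\quad(s\ne0,M),\tag{D}$$
$$\sum_t(-1)^tx_tx_{2s-t}=0\quad(s\ne0,M).\tag{Q}$$
Put $\theta=2x_0$. Pairing $t$ with $2s-t$ rewrites (Q) as
$$\theta x_{2s}\pm x_s^2\pm x_{s+M}^2+2\sum\pm x_tx_{2s-t}=0,\tag{Q$'$}$$
in which no subscript is zero.

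Assume that infinitely many $q$ occur. We may fix $\gamma$ and $w$. Some irreducible component of the variety over $\overline{\mathbb Q}$ defined by (R), (D), (Q) then contains infinitely many of the resulting points. Let $F$ be its function field. From now on the $x_t$ and $\theta$ denote elements of $F$. The function $\theta$ is nonconstant.

### Step 1. The coordinates are 2-adic units

Give $\overline{\mathbb Q}(\theta)$ the Gauss valuation $\nu(\sum c_i\theta^i)=\min_i\nu(c_i)$. We claim that *every real-valued extension of $\nu$ to $F$ satisfies $\nu(x_t)=0$ for all $t\ne0$.*

If not, then by (R) we have $\min_{t\ne0}\nu(x_t)=\nu(x_s)=-\mu<0$ for some $s\ne0,M$. Equation (D) gives $\nu(x_{s+M})=\nu(x_{2s})+\mu\ge0$. So in (Q′) the term $x_s^2$ has valuation $-2\mu$, and every other term has larger valuation. This is impossible, and the claim follows.

If some $x_t$ were transcendental over $\overline{\mathbb Q}(\theta)$, there would be an extension with $\nu(x_t)=1$. Therefore $F/\overline{\mathbb Q}(\theta)$ is finite. Let $C$ be the smooth projective curve with function field $F$.

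### Step 2. Heights control the poles

Let $s,t,s+t$ be nonzero, and put $f=x_sx_t/x_{s+t}$. At the point belonging to $q$,
$$(1:\theta:f)=\bigl(\sqrt q:2\gamma:J(\chi^s,\chi^t)\bigr).$$
The Jacobi sum $J(\chi^s,\chi^t)$ is an algebraic integer whose conjugates all have absolute value $\sqrt q$. The absolute logarithmic heights therefore satisfy
$$h(1:\theta:f)\le\tfrac12\log q+O(1),\qquad h(1:\theta)=\tfrac12\log q+O(1).$$

We use the standard comparison of heights on a curve [HS, Proposition B.3.5]: for divisors $D,E$ with $\deg D>0$, the ratio $h_E/h_D$ tends to $\deg E/\deg D$ as $h_D\to\infty$ on algebraic points. It gives
$$\sum_{P\in C}\max(0,-\operatorname{ord}_P\theta,-\operatorname{ord}_Pf)\le\sum_{P\in C}\max(0,-\operatorname{ord}_P\theta).$$
Hence $\operatorname{ord}_Pf\ge\min(0,\operatorname{ord}_P\theta)$ at every point $P$.

Let $X^r+c_1X^{r-1}+\dots+c_r$ be the minimal polynomial of $f$ over $\overline{\mathbb Q}(\theta)$. The pole bound shows that $c_i$ is a polynomial in $\theta$ of degree at most $i$. By Step 1, its coefficients lie in $\mathcal O$. Thus $f/\theta$ is integral over $\mathcal O[1/\theta]$.

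Fix a pole $P$ of $\theta$. We have proved that
$$\frac{x_sx_t}{\theta x_{s+t}}\ \text{ is regular at }P\text{, with value in }\mathcal O\qquad(s,t,s+t\ne0).\tag{4}$$

### Step 3. The orders at $P$

For $t\ne0$, put $a_t=\operatorname{ord}_Px_t/\operatorname{ord}_P\theta$. By (R), $a_{-t}=-a_t$ and $a_M=0$. By (D), $a_t+a_{t+M}=a_{2t}$ for $t\ne0,M$. Applying (4) to a pair and to its negative gives
$$|a_{t_1}+a_{t_2}+a_{t_3}|\le1\qquad(t_1+t_2+t_3=0,\ t_i\ne0).\tag{5}$$

Divide (Q′) by $\theta x_{2s}$ and evaluate at $P$. Since $1\notin2\mathcal O$, statement (4) shows that $x_s^2/(\theta x_{2s})$ and $x_{s+M}^2/(\theta x_{2s})$ cannot both vanish at $P$. Consequently,
$$\epsilon_s:=a_s-a_{s+M}=\pm1,\qquad 2a_s=a_{2s}+\epsilon_s\qquad(s\ne0,M).$$

We claim that the sum in (5) is always an odd integer. If, say, $t_3=M$, it equals $\epsilon_{t_1}$. Suppose that no $t_i$ equals $M$. Adding $M$ to two of the $t_i$ reverses their signs $\epsilon_{t_i}$ and changes the sum by an even integer. We may therefore assume that all three signs equal some $\epsilon$. By (5) for the triple $(2t_i)$,
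$$2\epsilon\sum_ia_{t_i}=\epsilon\sum_ia_{2t_i}+3\ge2.$$
Together with (5), this gives $\sum_ia_{t_i}=\epsilon$ and proves the claim.

Put $b_0=0$ and $b_t=(1-a_t)/2$ for $t\ne0$. By the claim, $t\mapsto b_t$ induces a homomorphism $\mathbb Z/m\to\mathbb Q/\mathbb Z$. By (5), $b_{s+t}\le b_s+b_t$ whenever $s,t,s+t\ne0$. So if $t$ has order $k\ge2$, then
$$1-b_t=b_{(k-1)t}\le(k-1)b_t.$$
Thus $b_t>0$. Applying this to $-t$ gives $b_t<1$.

The homomorphism is therefore injective, and $b_t$ is the fractional part of $ct/m$ for some unit $c$ modulo $m$. Multiplying all subscripts by a unit preserves (R), (D), (Q), after replacing $w$ by a power of itself. We may thus assume $c=1$. This means
$$\operatorname{ord}_P(x_t/\theta)=t\cdot\operatorname{ord}_P(x_1/\theta)>0\qquad(0<t<m).$$

### Step 4. The leading coefficients

For $0<t<m$, let $e_t\in\overline{\mathbb Q}^{\,*}$ be the value at $P$ of $(x_t/\theta)(x_1/\theta)^{-t}$. Then $e_1=1$, and (R), (D) give (T2), (T3).

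Divide (Q) by $\theta^2(x_1/\theta)^{2s}$. The terms with $2s<t<m$ carry an extra factor $(x_1/\theta)^m$, so they vanish at $P$. The remaining terms give (T1).

By (4), $e_se_t/e_{s+t}\in\mathcal O$ whenever $s+t<m$. In particular,
$$0=\nu(e_1)\ge\nu(e_2)\ge\dots\ge\nu(e_{m-1}).$$
Dividing (T1) by $e_{2s}$ shows that $e_s^2/e_{2s}$ is a unit. So $\nu(e_t)=0$ whenever $t<m$ is a power of 2. The largest such $t$ is at least $M$, whence $e_1,\dots,e_M$ are units. By (T2), all the $e_t$ are units.

This contradicts Proposition 5, and Theorem 3 follows. ∎

## 5. Proof of Proposition 5

Suppose that such units exist. Put
$$\kappa_s=e_{2s}/e_s^2\quad(1\le s<M),\qquad J_{i,j}=e_ie_j/e_{i+j}.$$

### 5.1. Identities

Equation (T1) can be written as
$$\kappa_s=1-2\sum_{j=1}^{s-1}(-1)^j\left(\frac{e_je_{2s-j}}{e_s^2}-1\right).\tag{6}$$
So $\kappa_1=1$ and $\kappa_s\equiv1\pmod{2\mathcal O}$. Equations (T3) and (T2) give
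$$e_{M+s}=w^{-s}\kappa_se_se_M,\qquad \kappa_se_se_{M-s}=(-w)^se_M.\tag{7}$$
Comparing $s$ with $M-s$ yields
$$\kappa_{M-s}=(-1)^Mw^{-2s}\kappa_s.\tag{8}$$
Thus the root of unity $w^2$ is congruent to 1 modulo $2\mathcal O$, and so $w^2=\pm1$.

Let $1\le s<M/2$ and $u=M-2s$. Equation (T1) for $M-s$, multiplied by $(-1)^M$, reads
$$(-1)^Me_{M+u}+\sum_{a=1}^{2s-1}(-1)^ae_{M-a}e_{M-2s+a}+2\sum_{i=0}^{u-1}(-1)^ie_{M+i}e_{u-i}=0.$$
Define
$$\Lambda_u=1+\sum_{i=1}^{u-1}(-w)^{-i}\kappa_iJ_{i,u-i}.$$
Dividing the previous equation by $w^{2s}e_M^2/e_{2s}$ and using (T2) and (7), we get
$$w^{-2s}+\sum_{a=1}^{2s-1}\frac{(-1)^a}{\kappa_a\kappa_{2s-a}J_{a,2s-a}}+\frac{2\Lambda_u}{\kappa_{2s}}=0.$$
Subtract $1+\sum_{a=1}^{2s-1}(-1)^aJ_{a,2s-a}=0$, which is (T1). The terms with $a=s$ cancel, and the others pair off. Dividing by 2 gives the main identity:
$$\frac{w^{-2s}-1}{2}+\sum_{a=1}^{s-1}(-1)^a\,\frac{(\kappa_a\kappa_{2s-a})^{-1}-J_{a,2s-a}^2}{J_{a,2s-a}}+\frac{\Lambda_{M-2s}}{\kappa_{2s}}=0.\tag{9}$$

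Modulo $\mathfrak m$, the terms $i$ and $u-i$ of $\Lambda_u$ cancel when $i\ne u/2$, and $\kappa_iJ_{i,i}=1$. So $\Lambda_u\equiv1$ for odd $u$, and $\Lambda_u\equiv0$ for even $u$.

Take $s=1$ in (9). If $M$ were odd, then $w^M=w^4=1$ would give $w=1$, and hence $\Lambda_{M-2}=0$, which is impossible. So $M$ is even, and (9) then excludes $w^2=-1$. We now have
$$M=2N,\qquad N\ge3,\qquad w=\pm1,\qquad \kappa_s=\kappa_{M-s}.$$
For even $u$ with $2\le u\le M-2$, equation (T1) gives
$$\Lambda_u=\sum_{i=1}^{u-1}(-1)^i(w^i\kappa_i-1)J_{i,u-i}.\tag{10}$$

**Lemma 6.** *Let $I$ be an ideal of $\mathcal O$ containing every $\kappa_s-1$ and every $\Lambda_u$ in (10). Then $e_j^2\equiv1\pmod I$ for $j\le M$, and $e_j\equiv1\pmod I$ for even $j\le M$.*

*Proof.* First use induction on $j\le M-2$, starting from $e_1=1$. If $j=2s$, then $e_j=\kappa_se_s^2\equiv1$.

If $j=2s-1$ with $2\le s<N$, then again $e_{2s}=\kappa_se_s^2\equiv1$. By induction, every term of (9) other than the one with $a=1$ lies in $I$. Hence $J_{1,2s-1}^2\equiv1$, and so $e_j^2\equiv1$.

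Finally, $e_M=\kappa_Ne_N^2\equiv1$, and $e_{M-1}=\pm e_M$ by (7). ∎

The lemma applies with $I=2\mathcal O$. In particular, $e_j\equiv1\pmod{\mathfrak m}$ for $j\le M$. By (6) for $s\le N$, and the symmetry $\kappa_s=\kappa_{M-s}$, we obtain $\kappa_s\equiv1\pmod{2\mathfrak m}$ for all $s$.

Below, residues are taken in $\mathcal O/\mathfrak m$, a field of characteristic 2.

### 5.2. The case $w=-1$

For $j\le M$, let $\beta_j$ be the residue of $(e_j^2-1)/2$, and put $S_s=\sum_{0<j<2s}\beta_j$. We have $\beta_1=0$, and $\beta_j=0$ for even $j$. Squaring the second identity in (7) gives $\beta_j=\beta_{M-j}$. Hence $S_s+S_{N-s}=S_N$.

By (10), the residue of $\Lambda_u/2$ is $u/2$. Dividing (9) by 2 therefore gives
$$S_s+\beta_s=N-s\qquad(1\le s<N).\tag{11}$$
Taking $s=1$ shows that $N$ is odd. Taking $s=2$ then gives $\beta_3=1$.

Adding (11) for $s$ and $N-s$ shows that $\beta_s+\beta_{N-s}$ does not depend on $s$. If $N\ge5$, compare $s=1$ and $s=3$. Since $N-1$ and $N-3$ are even, we get $\beta_3=\beta_1=0$, a contradiction.

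If $N=3$, then $e_2=1$, and (7) gives $e_5=e_6=e_4^2$. Equation (T1) for $s=3$ becomes
$$e_3^2=1-(e_4-1)^2\equiv1\pmod{4\mathcal O}.$$
Again $\beta_3=0$, a contradiction.

### 5.3. The case $w=1$

Taking $s=N$ in (7) shows that $N$ is even, so $N\ge4$.

Let $\delta=\min_{j\le M}\nu(e_j-1)$, and suppose $\delta<1$. By (6), symmetry and (10), Lemma 6 applies to $I=\{x:\nu(x)\ge1+\delta\}$. But an index $j$ attaining the minimum has $\nu(e_j^2-1)=2\delta<1+\delta$. So $\delta\ge1$. It follows that every $\kappa_s$, and every $e_j$ with $j\le M$ even, is congruent to 1 modulo $4\mathcal O$.

Let $\alpha_j$ and $k_s$ be the residues of $(e_j-1)/2$ and $(\kappa_s-1)/4$. Now put $S_s=\sum_{0<j<2s}\alpha_j$. Then $\alpha_1=k_1=0$, and $\alpha_j=0$ for even $j$. Equation (6) gives
$$k_s=\sum_{a=1}^{s-1}(\alpha_a+\alpha_{2s-a})=S_s+\alpha_s\qquad(s\le N).\tag{12}$$

Divide (9) by 4 and take residues. The residue of $(J_{a,2s-a}^2-1)/4$ is $c^2+c$, where $c=\alpha_a+\alpha_{2s-a}$. By (12), the sum over $a$ contributes
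$$\sum_{0<j<2s,\ j\ne s}k_j+k_s^2+k_s.$$
By (10) and symmetry, the last term contributes $\sum_{0<i<M-2s}k_i=\sum_{2s<j<M}k_j$. Symmetry also gives $\sum_{0<j<M}k_j=k_N$. Altogether,
$$k_{2s}=k_s^2+k_N\qquad(1\le s<N).\tag{13}$$

We finish by descent. Call an even integer $L$ with $4\le L\le M$ *symmetric* if
$$k_s=k_{L-s}\quad\text{and}\quad\alpha_s+\alpha_{L-s}=s\qquad(0<s<L).$$
By (7) and (8), $M$ is symmetric.

Let $L=2K$ be symmetric. Taking $s=K$ shows that $K$ is even. Let $0<s<K$. Since $k_{2s}=k_{2(K-s)}$, equation (13) gives $k_s=k_{K-s}$. Also
$$S_K+S_{K-s}=\sum_{j=1}^{2s}\alpha_{L-j}=\sum_{j=1}^{2s}(\alpha_j+j)=S_s+s.$$
Combining these two facts with (12), we find
$$\alpha_s+\alpha_{K-s}=s+S_K.$$
If $K\ge4$, then taking $s=2$ gives $S_K=0$. In that case $K$ is symmetric, and $k_K=0$ by (12).

Applying this to $L=M$ gives $k_N=0$. Repeating it shows that $4$ is symmetric. Hence $\alpha_3=1$, and (12) gives $k_2=1$. But (13) gives $k_2=k_1^2+k_N=0$. This contradiction proves Proposition 5. ∎

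## References

[BEW] B. C. Berndt, R. J. Evans and K. S. Williams, *Gauss and Jacobi Sums*, Wiley, 1998.

[BFL] T. C. Burness, T. Feng and J. Lu, *Primitive flag-transitive generalized quadrangles*, arXiv:2610.38819.

[EV] R. Evans and M. Van Veen, *Nonexistence of twenty-fourth power residue addition sets*, Finite Fields Appl. 46 (2017), 139–146.

[HS] M. Hindry and J. H. Silverman, *Diophantine Geometry: An Introduction*, Springer, 2000.

[K] W. M. Kantor, *Primitive permutation groups of odd degree, and an application to finite projective planes*, J. Algebra 106 (1987), 15–45.

[L] E. Lehmer, *On residue difference sets*, Canad. J. Math. 5 (1953), 425–432.

[MWX] K. Momihara, Q. Wang and Q. Xiang, *Cyclotomy, difference sets, sequences with low correlation, strongly regular graphs, and related geometric substructures*, arXiv:1809.03007.

[S] W.-L. Sun, *Cyclotomic matrices and power difference sets*, arXiv:2511.13613.

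[TZ] K. Thas and D. Zagier, *Finite projective planes, Fermat curves, and Gaussian periods*, J. Eur. Math. Soc. 10 (2008), 173–190.

[X1] B. Xia, *Cyclotomic difference sets in finite fields*, Math. Comp. 87 (2018), 2461–2482; arXiv:1501.03275.

[X2] B. Xia, *New necessary conditions for the existence of finite non-Desarguesian flag-transitive projective planes*, arXiv:1707.05486.
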